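\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ovp}{\overline{\varphi}}
\newcommand{\Lg}{\mathcal{L}_g}
\numberwithin{equation}{section}

\title{The positive Einstein-scalar field constraint system\\ by a truncated linear map.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Premoselli's existence theorem for the conformal Einstein-scalar field constraints on closed manifolds. It solves only linear equations and applies Schauder's fixed point theorem once. The smallness threshold depends on the scalar field only through the maximum of the potential and a Sobolev constant.
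\end{abstract}

\section{Introduction}

\subsection{The conformal constraints for a self-gravitating scalar field.}

Initial data for the Einstein equations coupled to a scalar field with potential $V\in C^\infty(\mathbb R)$ must satisfy the Hamiltonian and momentum constraints. The conformal method reduces these to a determined elliptic system, see Choquet-Bruhat, Isenberg and Pollack \cite{CIP}. Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $R(g)$ and distance $d$. The free data are smooth functions $\psi,\tau,\pi$ and a smooth symmetric $2$-tensor $U$ with zero trace and zero divergence. One looks for a positive function $\vp$ and a vector field $W$ such that
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\triangle_g\vp+h\vp=B\vp^{N-1}+c_n\left(|U+\Lg W|^2+\pi^2\right)\vp^{-N-1},\\
&\mathrm{div}_g(\Lg W)=\frac{n-1}{n}\vp^N\nabla\tau-\pi\nabla\psi .
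\end{aligned}\right.
\end{equation}
Here $N=\frac{2n}{n-2}$, $c_n=\frac{n-2}{4(n-1)}$, $\triangle_g=-\mathrm{div}_g\nabla$, and
\[
h=c_n\left(R(g)-|\nabla\psi|^2\right),\qquad
B=c_n\Big(2V(\psi)-\frac{n-1}{n}\tau^2\Big).
\]
The operator $\Lg W_{ij}=W_{i,j}+W_{j,i}-\frac2n(\mathrm{div}_gW)g_{ij}$ has the conformal Killing fields as its kernel. The first equation in \eqref{sys} is the Einstein-Lichnerowicz equation. The positive case is the case $B\ge0$, in which the critical term is focusing.

\subsection{Statement of the results}

Integrals are taken over $M$ for the Riemannian measure, and $\|\cdot\|_p$ is the $L^p$-norm. We put
\[
P=\triangle_g+h,\qquad Q(f)=\int\left(|\nabla f|^2+hf^2\right).
\]
The operator $P$ is coercive if $Q^{1/2}$ is a norm equivalent to that of $H^1(M)$. We then denote by $S$ the least constant such that
\begin{equation}\label{sob}
\|f\|_N^2\le S^{2/N}Q(f)\qquad\text{for all } f\in H^1(M).
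\end{equation}
The following is the main theorem of \cite{Pre}.

\begin{theo}[Premoselli]\label{Th}
Assume that $g$ is of positive Yamabe type and has no nonzero conformal Killing field, that $V\ge0$, $V\not\equiv0$, and that $P$ is coercive. There is $\ve>0$, depending only on $n$, $g$, $\max_MV(\psi)$ and $S$, such that \eqref{sys} has a smooth solution whenever $B\ge0$, $B\not\equiv0$, $(\pi,U)\not\equiv(0,0)$ and
\[
\|\nabla\tau\|_\infty+\|\pi\|_\infty+\|U\|_\infty\le\ve .
\]
\end{theo}

Our argument does not use the sign of $B$ or of $V$, and gives a more precise statement.

\begin{theo}\label{Th2}
Assume that $g$ has no nonzero conformal Killing field and that $P$ is coercive. Set
\[
a=\|U\|_\infty^2+\|\pi\|_\infty^2,\qquad b=\|B^+\|_\infty+\|\nabla\tau\|_\infty^2,
\]
where $B^+=\max(B,0)$. There is $\kappa=\kappa(n,g,S)>0$ such that \eqref{sys} has a smooth solution whenever $a>0$ and $ab^{n-1}\le\kappa$.
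\end{theo}

\begin{rem}\label{implies}
Theorem \ref{Th2} implies Theorem \ref{Th}. Indeed, if $\ve\le1$, the hypotheses of Theorem \ref{Th} give $0<a\le\ve^2$ and $b\le1+2c_n\max_MV(\psi)$. So one can take
\[
\ve^2=\min\Big\{1,\ \kappa\big(1+2c_n\max_MV(\psi)\big)^{1-n}\Big\}.
\]
\end{rem}

The choice $\psi=\pi=0$, $V\equiv\Lambda$ gives the vacuum case.

\begin{corol}
Let $g$ be of positive Yamabe type, with no nonzero conformal Killing field. The vacuum conformal constraints with cosmological constant $\Lambda>0$ have a solution as soon as $U\not\equiv0$ and $(\Lambda+\|\nabla\tau\|_\infty^2)^{n-1}\|U\|_\infty^2\le\kappa(n,g)$.
\end{corol}

Earlier proofs of results of this kind are either fixed point arguments or perturbation arguments. In the first group, Premoselli \cite{Pre} iterates the map given by the minimal solution of the Einstein-Lichnerowicz equation. He needs the mountain pass theorem of Hebey, Pacard and Pollack \cite{HPP} to define this map, and the stability of minimal solutions to prove its continuity. Gicquaud and Nguyen \cite[Theorem 4.1]{GNg} use local minimizers of the energy instead. They already allow any $\tau$ and any sign of $B$, with a threshold depending on the data. They also need only $L^2$-smallness of $(U,\pi)$, which we do not recover. For the vacuum equations without cosmological constant, see Holst, Nagy and Tsogtgerel \cite{HNT}, Maxwell \cite{Max}, Nguyen \cite{Ngu}, and the recent contraction argument of Coudray and Gicquaud \cite{CG}. In the second group, the implicit function argument of Gicquaud and Ng\^o \cite{GN}, adapted to scalar fields in \cite[Theorem 3.1]{GNg}, is short. However, it works along a fixed ray $(\lambda U,\lambda\pi)$ with $\tau$ fixed, and so does not give the uniform threshold of Theorem \ref{Th}.

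We never solve the Einstein-Lichnerowicz equation by itself. We invert a linear operator, cut the result off at a barrier, and show by the maximum principle that the cut-off is inactive at a fixed point. This removes the need for a variational theory, for subsolutions, and for a continuous selection among several solutions.

Several ingredients are borrowed. Small global supersolutions come from \cite{HNT}, and the lower bound by the Green's function comes from \cite{Max}. That a supersolution is needed only where it is touched is close to the local supersolutions of \cite{Ngu}. Truncation and shifted linear operators are classical in the theory of sub- and supersolutions; for the latter in the constraint equations, see \cite{HNT} and Avalos and Lira \cite{AL}. In Section \ref{barrier}, Step 2 is a weighted Caccioppoli estimate, related to the reverse H\"older inequalities of Jaye, Maz'ya and Verbitsky \cite{JMV}. Step 3 is Stampacchia's level set method \cite{Sta}, used to check a condition of the type introduced by Kalton and Verbitsky \cite{KV}.

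Section \ref{tools} comments on the constant $\ve$ and lists the linear facts we use. The barrier is built in Section \ref{barrier}, and Theorem \ref{Th2} is proved in Section \ref{fixed}. A reader who allows $\ve$ to depend on $\psi$ in an arbitrary way can replace all of Section \ref{barrier} by Remark \ref{easy}.

\section{The smallness constant and some linear theory.}\label{tools}

The dependence of $\ve$ claimed in Theorem \ref{Th} needs care, because $S$ does not control $\|\nabla\psi\|_\infty$. For instance, let $g$ be of positive Yamabe type, and in a chart take $\psi_j(x)=j^{-1/2}\zeta(jx)$, with $\zeta$ a bump function. Then $\|\nabla\psi_j\|_n\to0$, so the constants $S$ stay bounded, while $\|\nabla\psi_j\|_\infty\to\infty$. The explicit threshold in \cite[Section 4]{Pre} involves $\|\nabla\psi\|_\infty$ and the maximum of an auxiliary solution. We avoid both quantities by working with the Riesz potential
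\[
I(f)(x)=\int d(x,y)^{1-n}f(y)\,dy ,
\]
which maps $C^0(M)$ boundedly into itself. Let $\mathcal W=\bigcap_{p<\infty}W^{2,p}(M)\subset C^1(M)$. Besides Schauder's theorem and elliptic regularity, we use three standard facts.

\paragraph{Coercive operators.}
Let $k$ be smooth, with $\triangle_g+k$ coercive. For $f\in C^0(M)$ the equation $(\triangle_g+k)v=f$ has a unique solution $v\in\mathcal W$, and $f\mapsto v$ is a compact operator on $C^0(M)$. If $v\in\mathcal W$ and $(\triangle_g+k)v\le0$ almost everywhere on $\{v>0\}$, then $v\le0$, as one sees by multiplying by $v^+$. We call this the maximum principle.

\paragraph{The Green's function.}
For a constant $K>0$, the Green's function of $\triangle_g+K$ lies between two positive multiples of $d^{2-n}$, see \cite[Appendix A]{DHR}. For $0<\theta<n-2$, Giraud's lemma \cite[Proposition 4.12]{Aub} bounds $\int d(x,y)^{\theta-n}d(y,z)^{2-n}dy$ by a multiple of $d(x,z)^{\theta+2-n}$, hence by a multiple of $d(x,z)^{2-n}$. So if $(\triangle_g+K)v=f\ge0$ with $f$ continuous, the representation formula and Fubini's theorem give
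\begin{align}
\min_M v&\ge c(g,K)\int f,\qquad c(g,K)>0,\label{low}\\
\int d(x,y)^{\theta-n}v(y)\,dy&\le C(g,K,\theta)\,v(x)\qquad\text{for all }x\in M.\label{mean}
\end{align}

\paragraph{The momentum constraint.}
If $g$ has no nonzero conformal Killing field, the self-adjoint elliptic operator $\mathrm{div}_g\Lg$ is invertible. Then $\Lg(\mathrm{div}_g\Lg)^{-1}$ is a pseudodifferential operator of order $-1$, so its kernel is $O(d^{1-n})$, see \cite[Chapter 7]{Tay}. Thus, for a continuous vector field $X$, the equation $\mathrm{div}_g(\Lg W)=X$ has a unique solution, which is of class $W^{2,p}$ for all $p<\infty$ and satisfies
\begin{equation}\label{vec}
|\Lg W|\le C(g)\,I(|X|)\qquad\text{in }M.
\end{equation}

\section{A barrier for the Einstein-Lichnerowicz equation}\label{barrier}

From now on $P$ is coercive, and $C$ denotes positive constants depending only on $n$, $g$ and $S$. We fix $K=1+c_n\|R(g)\|_\infty$, so that $h\le K$. Suppose that $Pv=f\ge1$ with $f$ continuous. The maximum principle for $P$ gives $v\ge0$. Since $(\triangle_g+K)v=f+(K-h)v$, it follows that
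\begin{equation}\label{pos}
(\triangle_g+K)v\ge1\qquad\text{and}\qquad v\ge1/K .
\end{equation}

\begin{prop}\label{propw}
There is a positive function $w\in\mathcal W$, with $Pw$ continuous, such that
\begin{equation}\label{w}
w^{N-1}\le C\,Pw\qquad\text{and}\qquad 1+I(|\nabla\psi|)^2+I(w^N)^2\le C\,w^{N+1}Pw .
\end{equation}
\end{prop}

\begin{rem}\label{easy}
If $C$ may depend on $\psi$, take $w=P^{-1}1$. The left-hand sides in \eqref{w} are then bounded, and the right-hand sides are bounded away from zero by \eqref{pos}. The only purpose of the proof below is to make $C$ depend on $\psi$ through $S$ alone.
\end{rem}

\begin{proof}
Define $F\in C^0(M)$ and $u,z\in\mathcal W$ by
\[
F=1+I(|\nabla\psi|)^2,\qquad Pu=F,\qquad Pz=u^{N-1}.
\]
Then $u$ satisfies \eqref{pos}, and $z\ge0$. We shall prove that
\begin{equation}\label{three}
\|F\|_{n/2}\le C,\qquad I(u^N)\le Cu^N,\qquad z\le Cu .
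\end{equation}
This is enough. The function $w=u+z$ then satisfies $1/K\le u\le w\le Cu$ and $Pw=F+u^{N-1}$. Hence $w^{N-1}\le C\,Pw$, $F\le Cw^{N+1}Pw$, and $I(w^N)^2\le Cu^{2N}\le Cw^{N+1}Pw$.

Given $x\in M$, we write $r=d(x,\cdot)$ and use the weight
\[
\chi=r^{-\frac{n-2}{2}+\frac1{2n}} .
\]
We have $|\nabla\chi|\le C\chi/r$. The functions $(\chi/r)^2=r^{\frac1n-n}$ and $\chi^N=r^{\frac1{n-2}-n}$ are integrable, uniformly in $x$. So $\|\chi\|_{H^1}+\|\chi/r\|_2+\|\chi\|_N\le C$. Also $r^{1-n}\le C\chi^N$, because $n\ge3$.

\medskip\noindent\emph{Step 1: $\|F\|_{n/2}\le C$.}
Let $q=|\nabla\psi|$. The inequality $Q(\chi)\ge0$ reads $c_n\int q^2\chi^2\le\int(|\nabla\chi|^2+c_nR(g)\chi^2)$, so $\|q\chi\|_2\le C$. Therefore
\[
\int q\,r^{1-n+\frac1n}=\int q\chi\cdot\frac\chi r\le C ,
\]
and in particular $\int q\le C$. By H\"older's inequality,
\[
I(q)(x)^n\le\Big(\int q\,r^{1-n+\frac1n}\Big)^{n-1}\int q\,r^{\frac1n-n}\le C\int q(y)\,d(x,y)^{\frac1n-n}dy .
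\]
Integrating in $x$ gives $\|I(q)\|_n\le C$, which is the claim.

\medskip\noindent\emph{Step 2: $I(u^N)\le Cu^N$.}
Multiplying $Pu=F$ by $\chi^2u$ gives
\[
Q(\chi u)=\int|\nabla\chi|^2u^2+\int\chi^2uF .
\]
This identity holds for smooth weights, and by density for weights in $H^1$, since $u\in C^1$. Let $Y=\|\chi u\|_N$. The last integral is at most $\|\chi\|_N\|F\|_{n/2}Y\le CY$. For the other one, put $\gamma=\frac4{n+2}$ and note that
\[
(\chi u/r)^2=(\chi u)^{2-\gamma}\big(u\,r^{\frac1{2n}-n}\big)^\gamma,\qquad \frac{2-\gamma}{N}+\gamma=1 .
\]
We apply H\"older's inequality, and then \eqref{mean} to $u$, which \eqref{pos} allows:
\[
\int|\nabla\chi|^2u^2\le CY^{2-\gamma}\Big(\int u\,r^{\frac1{2n}-n}\Big)^\gamma\le CY^{2-\gamma}u(x)^\gamma .
\]
By \eqref{sob} we get $Y^2\le CY^{2-\gamma}u(x)^\gamma+CY$. So $Y\le C(u(x)+1)\le Cu(x)$, and $I(u^N)(x)\le CY^N\le Cu(x)^N$.

\medskip\noindent\emph{Step 3: $z\le Cu$.}
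First, $\|u\|_N^2\le CQ(u)=C\int Fu\le C\|u\|_N$ by Step 1, so $\|u\|_N\le C$. For $k\ge0$ let
\[
z_k=(z-ku)^+,\qquad m(k)=\int_{\{z>ku\}}u^N,\qquad E(k)=\int u^{N-1}z_k=\int_k^\infty m(l)\,dl .
\]
Multiplying $P(z-ku)=u^{N-1}-kF$ by $z_k$ gives $Q(z_k)\le E(k)$. By H\"older's inequality and \eqref{sob},
\[
E(k)\le m(k)^{\frac{N-1}N}\|z_k\|_N\le C\,m(k)^{\frac{N-1}N}E(k)^{\frac12},
\qquad\text{whence}\qquad E\le Cm^{\frac{n+2}n}.
\]
In particular $E(0)\le C$. Since $E$ is Lipschitz with $E'=-m$ almost everywhere, we also get $(E^{2/(n+2)})'\le-1/C$ almost everywhere on $\{E>0\}$. Thus $E(k)=0$ for some $k\le C$, which means that $z\le ku$. This proves \eqref{three}.
\end{proof}

\section{The truncated fixed point argument: proof of Theorem \ref{Th2}}\label{fixed}

For a positive $\eta\in C^0(M)$, let $W(\eta)$ solve the second equation in \eqref{sys} with $\eta$ in place of $\vp$, and set
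\[
A(\eta)=c_n\left(|U+\Lg W(\eta)|^2+\pi^2\right).
\]
By \eqref{vec}, $\eta\mapsto A(\eta)$ is continuous for the uniform norm. Since $U$ has zero trace and zero divergence, it is $L^2$-orthogonal to $\Lg W(\eta)$. As $a>0$, this gives
\begin{equation}\label{mass}
\int A(\eta)\ge c_n\int\left(|U|^2+\pi^2\right)>0 .
\end{equation}

\paragraph{Scaling the barrier.}
Let $w$ be as in \eqref{w}, let $t>0$, and put $\ovp=tw$. If $0<\eta\le\ovp$, then \eqref{vec} gives
\[
|\Lg W(\eta)|\le C\|\nabla\tau\|_\infty t^NI(w^N)+C\|\pi\|_\infty I(|\nabla\psi|).
\]
By \eqref{w}, $A(\eta)\le C\big(a+\|\nabla\tau\|_\infty^2t^{2N}\big)w^{N+1}Pw$ and $Bw^{N-1}\le C\|B^+\|_\infty Pw$. So there is $C_0=C_0(n,g,S)$ such that
\[
B\ovp^{N-1}+A(\eta)\ovp^{-N-1}\le C_0\left(bt^{N-2}+at^{-N-2}\right)P\ovp .
\]
Choose $t^{N+2}=2C_0a$ and $\kappa=(2C_0)^{-n}$. Since $N+2=(n-1)(N-2)$, the hypothesis $ab^{n-1}\le\kappa$ says exactly that $C_0bt^{N-2}\le\frac12$. Hence
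\begin{equation}\label{super}
B\ovp^{N-1}+A(\eta)\ovp^{-N-1}\le P\ovp\qquad\text{whenever }0<\eta\le\ovp .
\end{equation}
The remaining constants may depend on all the data, since they do not affect $\kappa$.

\paragraph{The truncated map $\mathcal T$.}
Fix a constant $\mu>0$ with $\mu\ge h+|B|\ovp^{N-2}$ in $M$. For continuous $\eta$ with $0<\eta\le\ovp$, let $v(\eta)\in\mathcal W$ solve the linear equation
\begin{equation}\label{lin}
(\triangle_g+\mu)v=\left(\mu-h+B\eta^{N-2}\right)\eta+A(\eta)\eta^{-N-1}.
\end{equation}
The right-hand side is at least $\|\ovp\|_\infty^{-N-1}A(\eta)$. By \eqref{low} and \eqref{mass}, $v(\eta)\ge\delta$ for some $\delta>0$ independent of $\eta$. We may assume that $\delta\le\min_M\ovp$. Then
\[
\mathcal T(\eta)=\min\big(v(\eta),\ovp\big)
\]
maps the nonempty closed convex set $\mathcal C=\{\eta\in C^0(M):\delta\le\eta\le\ovp\}$ into itself. The right-hand side of \eqref{lin} is a bounded continuous map from $\mathcal C$ to $C^0(M)$, the operator $(\triangle_g+\mu)^{-1}$ is compact, and $v\mapsto\min(v,\ovp)$ is Lipschitz. So $\mathcal T$ is continuous with relatively compact image, and Schauder's theorem gives a fixed point $\vp\in\mathcal C$.

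\paragraph{Removal of the truncation and conclusion.}
Write $v=v(\vp)$, so that $\vp=\min(v,\ovp)$. On the set $\{v>\ovp\}$ we have $\vp=\ovp$. There, by \eqref{lin} and \eqref{super},
\[
(\triangle_g+\mu)(v-\ovp)=B\ovp^{N-1}+A(\vp)\ovp^{-N-1}-P\ovp\le0 .
\]
The maximum principle gives $v\le\ovp$ in $M$, that is, $\vp=v$. Equation \eqref{lin} is now the first equation in \eqref{sys}, so $(\vp,W(\vp))$ solves the system. Since $\vp\in\mathcal W$ and $\vp\ge\delta$, elliptic regularity applied alternately to the two equations shows that the solution is smooth. This proves Theorem \ref{Th2} and, by Remark \ref{implies}, Theorem \ref{Th}. \qed

\end{document}
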